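\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\F}{\mathbb{F}_2}

\begin{document}

\title{Balanced Families of Perfect Hash Functions \\
by Repeated Halving}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A family of functions from $[n]$ to $[k]$ is $\delta$-balanced if, for
some $T>0$, each $k$-element subset of $[n]$ is mapped injectively by
at least $T/\delta$ and at most $\delta T$ of its members. For
$1<\delta\le 2$, Alon and Gutner constructed such families of size
$2^{O(k\log\log k)}(\delta-1)^{-O(\log k)}\log n$. We give a short
proof of their theorem, with the smaller size
$2^{O(k)}(\delta-1)^{-O(\log k)}\log n$ and with construction time
$2^{O(k)}(\delta-1)^{-O(\log k)}n\log n$. After the usual reduction of
the domain, the construction repeats one step: divide the colors into
two halves, and hash into the two halves with seeds that differ by a
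small-bias vector. The step is analyzed by one application of the
Cauchy--Schwarz inequality. The only result we quote is the
construction of small-bias spaces, on which the original proof also
relies.

\textbf{Key words:} color-coding, perfect hashing, small-bias spaces.
\end{abstract}

\section{Introduction}\label{sec:intro}

The subject of this paper is the theorem of Alon and Gutner \cite{AG10}
that small balanced families of perfect hash functions can be
constructed deterministically. These families turn the color-coding
method of \cite{AYZ95} into a deterministic method for approximate
counting. Our aim is to obtain the theorem, in its whole range of
parameters, from a single recursion.

\textbf{Perfect Hash Functions.} A family of functions from $[n]$ to
$[k]$ is perfect if no $k$-element set suffers a collision under all of
them. Explicit perfect families of size $2^{O(k)}\log n$ are given in
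\cite{AYZ95}. Naor, Schulman and Srinivasan \cite{NSS95} reduced the
size to $e^k k^{O(\log k)}\log n$.

\textbf{Balanced Families.} For counting, all $k$-element sets must be
mapped injectively about equally often, say within a factor $\delta$ of
a common value. The main theorem of \cite{AG10} (Theorem 7 in the arXiv
version) supplies, for $1<\delta\le 2$, such a family of size
$2^{O(k\log\log k)}(\delta-1)^{-O(\log k)}\log n$ in time
$$
2^{O(k\log\log k)}(\delta-1)^{-O(\log k)}\,n\log n
+(\delta-1)^{-O(k/\log k)}.
$$
Its proof composes three constructions. A code shrinks the domain, an
almost independent sample space splits the set into about $\log k$
parts, and each part is hashed by a family found with the method of
conditional expectations. The last of these uses an exponential
potential function that ranges over all sets of size about $k/\log k$.
Later, the same authors reached the size $e^{(1+o(1))k}\log n$ for
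$\delta-1\ge k^{-O(1)}$ \cite{AG09}. That construction combines nearly
pairwise independent variables, a recursion based on expanders and,
once more, conditional expectations.

\textbf{Counting Paths and Cycles.} Balanced families were introduced
in order to approximate the number of paths and cycles on $k$ vertices.
For paths, faster algorithms are now known. For a fixed error, the
dependence on $k$ is $4^{k+o(k)}$ in the deterministic algorithm of
\cite{LBSZ21}, and $2^k k^{O(1)}$ in the recent randomized algorithms
of \cite{Koana26} and \cite{PSZX26}. These algorithms do not proceed by
constructing balanced families of functions to $[k]$.

\textbf{Our Results.} For all $2\le k\le n$ and $1<\delta\le2$ we
construct a $\delta$-balanced family of size
$2^{O(k)}(\delta-1)^{-O(\log k)}\log n$ in time
$2^{O(k)}(\delta-1)^{-O(\log k)}n\log n$ (Theorem \ref{thm:main}). This
implies the theorem of \cite{AG10}, and removes from it both the factor
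$\log\log k$ in the exponent and the additive term in the running time.
The proof needs no conditional expectations, no tail estimates and no
splitters into many parts. We do not match the base $e$ that
\cite{AG09} achieves in its range of $\delta$.

\textbf{Techniques.} Suppose that the domain is $[q]$, where $q$ is
polynomial in $k/(\delta-1)$. To hash into $k$ colors, let a vector
$z\in\{0,1\}^q$ send each element to one half of the colors, and
continue recursively in each half. A small-bias vector $z$, described
by $O(k+\log q)$ bits, is random enough for this. With independent
seeds for the two halves, the seed length would satisfy
$s(k)=2s(k/2)+O(k+\log q)$, which gives order $k\log k$ even for fixed
$\delta$. We use instead the seeds $x$ and $x+y$, where the pair
$(y,z)$ is a single small-bias vector. The factor $2$ in the recurrence
disappears, and the seed length becomes $O(k+\log k\log q)$.

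The ideas behind this step are known. Recursive halving is the
divide-and-color method \cite{CKL09}, which is applied to counting in
\cite{LBSZ21}. Successive two-way splits are also proposed in the
concluding remarks of \cite{AG10}, as a way of producing the $\log k$
parts. Giving the two halves of a recursion seeds that are adjacent in
an expander is the idea of the generator of Impagliazzo, Nisan and
Wigderson \cite{INW94}. Our expander is the Cayley graph of a
small-bias set (see \cite{AR94}), and the proof of Lemma
\ref{lem:compose} adapts the standard proof of the mixing lemma for
this graph. The reduction of the domain is the one of \cite{NSS95} and
\cite{AG10}, written in terms of small bias. Our contribution is the
observation that halving the colors with a recycled seed produces the
whole balanced family, with no search for families on the parts.

\section{Balanced Families and Small-Bias Spaces}\label{sec:compose}

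We write $[n]=\{1,\ldots,n\}$, and $\binom{S}{k}$ for the collection of
$k$-element subsets of $S$. Logarithms are to base $2$, and all implied
constants are absolute. As in the constructions of \cite{AG10}, members
of a family are counted with multiplicity, and to construct a family is
to list the tables of its functions deterministically. The fraction of
the members of a family $H$ that are 1-1 on $S$ is denoted by $P_H(S)$.

\begin{definition}
A family $H$ of functions from $[n]$ to $[k]$ is a $\delta$-balanced
$(n,k)$-family of perfect hash functions if there is a $p>0$ with
$p/\delta\le P_H(S)\le\delta p$ for all $S\in\binom{[n]}{k}$.
\end{definition}

This is the definition of \cite{AG10}, with $T=p|H|$. For $k=1$ a
single function suffices.

For $\alpha,x\in\F^m$ let $\chi_\alpha(x)=(-1)^{\alpha\cdot x}$. These
functions form an orthonormal basis. Thus every real function $\phi$ on
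$\F^m$ can be written as $\sum_\alpha\hat\phi(\alpha)\chi_\alpha$,
where $\hat\phi(0)=E[\phi]$ and
$\sum_\alpha\hat\phi(\alpha)^2=E[\phi^2]$.

\begin{definition}
A multiset $W$ in $\F^m$ is $\lambda$-biased if
$|E_{w\in W}[\chi_\alpha(w)]|\le\lambda$ for all $\alpha\ne0$.
\end{definition}

Averaging the expansion of $\phi$ over such a multiset gives the
familiar bound
\begin{equation}\label{eq:fool}
\bigl|E_{w\in W}[\phi(w)]-\hat\phi(0)\bigr|
\le\lambda\sum_\alpha|\hat\phi(\alpha)|.
\end{equation}
The one result that we quote is due to Naor and Naor \cite{NN93}; see
also \cite{ABNNR92}.

\begin{proposition}\label{prop:bias}
For $m\ge1$ and $0<\lambda\le1/2$, a $\lambda$-biased multiset in
$\F^m$ of size at most $m\lambda^{-c}$ can be listed deterministically
in time $(m/\lambda)^{O(1)}$. Here $c$ is an absolute constant.
\end{proposition}

After increasing $c$, we may assume that \emph{the size is a power of
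$2$ and is at most $2^m$}. Indeed, take a $(\lambda/2)$-biased list of
length $N$, and repeat it cyclically until its length is the least
power of $2$ that is at least $2N/\lambda$. The incomplete last round
adds at most $\lambda/2$ to the bias. If the result is longer than
$2^m$, use all of $\F^m$ instead.

The following composition lemma is the heart of the proof. Note that
the size of the composed family is $|F||W|$, and not $|F||G||W|$.

\begin{lemma}\label{lem:compose}
Let $F=(f_x)$ and $G=(g_x)$ be families of functions from $[q]$ to
$[a]$ and to $[b]$ respectively, both indexed by $x\in\F^s$, and put
$r=a+b$. Let $W$ be a $\lambda$-biased multiset in $\F^s\times\F^q$.
Let $H$ consist of the functions
$$
h_{x,y,z}(u)=\begin{cases} f_x(u) & \text{if } z_u=1,\\
a+g_{x+y}(u) & \text{if } z_u=0,\end{cases}
\qquad x\in\F^s,\ (y,z)\in W,
$$
from $[q]$ to $[r]$. Then for every $S\in\binom{[q]}{r}$,
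$$
\Bigl|P_H(S)-2^{-r}\sum_{A\in\binom{S}{a}}P_F(A)\,P_G(S\setminus A)\Bigr|
\le 2^r\lambda .
$$
\end{lemma}

\begin{proof}
The function $h_{x,y,z}$ is 1-1 on $S$ exactly when, for some
$A\in\binom{S}{a}$,
$$
f_x \text{ is 1-1 on } A,\qquad
g_{x+y} \text{ is 1-1 on } S\setminus A,\qquad
\{u\in S: z_u=1\}=A .
$$
Different sets $A$ give disjoint events. Fix $A$, and let $\phi(x)$,
$\psi(x+y)$ and $\zeta(z)$ be the indicators of the three conditions.
Given $(y,z)$, the probability over $x$ that all three hold is
$$
E_x[\phi(x)\psi(x+y)]\,\zeta(z)=
\Bigl(\sum_{\alpha}\hat\phi(\alpha)\hat\psi(\alpha)\chi_\alpha(y)\Bigr)
\Bigl(2^{-r}\sum_{B\subseteq S}(-1)^{|A\cap B|}\chi_B(z)\Bigr),
$$
where $B$ is identified with its characteristic vector. As a function
of $(y,z)$, this has the constant coefficient
$2^{-r}P_F(A)P_G(S\setminus A)$. By Cauchy--Schwarz, the absolute
values of all its coefficients sum to
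$$
\sum_\alpha|\hat\phi(\alpha)\hat\psi(\alpha)|
\le\sqrt{E[\phi^2]\,E[\psi^2]}\le1 .
$$
By (\ref{eq:fool}), the probability of the event for $A$ is therefore
within $\lambda$ of $2^{-r}P_F(A)P_G(S\setminus A)$. Now sum over the
at most $2^r$ sets $A$.
\qed
\end{proof}

\section{A Probabilistic Construction}\label{sec:prob}

Our families imitate the following random function to $[r]$. Each
element independently tosses a fair coin to choose between the first
$\lceil r/2\rceil$ colors and the last $\lfloor r/2\rfloor$ colors, and
continues in this way until one color is left. The probability $p_r$
that $r$ given elements receive distinct colors satisfies $p_1=1$ and,
for $r\ge2$,
\begin{equation}\label{eq:p}
p_r=2^{-r}\binom{r}{a}p_a\,p_b,\qquad
a=\lceil r/2\rceil,\quad b=\lfloor r/2\rfloor .
\end{equation}

\begin{lemma}\label{lem:p}
For every $r\ge1$ we have $p_r\ge8^{-r}$.
\end{lemma}

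\begin{proof}
We show that $p_r\ge r!\,2^{-jr}$ whenever $r\le2^j$. This is clear for
$r=1$. For $r\ge2$ we have $a,b\le2^{j-1}$, so by induction
$p_r\ge2^{-r}\binom{r}{a}a!\,b!\,2^{-(j-1)r}=r!\,2^{-jr}$. Taking
$j=\lceil\log r\rceil$ gives $p_r\ge(r/e)^r(2r)^{-r}\ge8^{-r}$.
\qed
\end{proof}

\section{Explicit Constructions}\label{sec:explicit}

We first iterate Lemma \ref{lem:compose}. This gives a good family when
the domain is small.

\begin{theorem}\label{thm:small}
Let $k\ge2$ and $q\ge4k^2$. In time $2^{O(k)}q^{O(\log k)}$ one can
construct a family $H$ of $2^{O(k)}q^{O(\log k)}$ functions from $[q]$
to $[k]$ such that $|P_H(S)-p_k|\le(4k^2/q)\,p_k$ for every
$S\in\binom{[q]}{k}$.
\end{theorem}

\begin{proof}
Put $l=\lceil\log k\rceil$, so that $2^l<2k$. For $j=0,\ldots,l$ and
$1\le r\le2^j$ we construct a family $H_{j,r}$ of functions from $[q]$
to $[r]$, indexed by a space $\F^{s_j}$ that does not depend on $r$,
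such that
\begin{equation}\label{eq:ind}
|P_{H_{j,r}}(S)-p_r|\le\frac{4^j}{q}\,p_r
\qquad\text{for all } S\in\binom{[q]}{r}.
\end{equation}
The required family is $H_{l,k}$.

Set $s_0=0$. For every $j$, the family $H_{j,1}$ consists of $2^{s_j}$
copies of the constant function, and satisfies (\ref{eq:ind})
trivially. For $j\ge1$, use Proposition \ref{prop:bias} to obtain a
$\lambda_j$-biased multiset $W_j$ in $\F^{m_j}$, where
$$
m_j=s_{j-1}+q,\qquad \lambda_j=16^{-2^j}/q,
$$
and set $s_j=s_{j-1}+\log|W_j|$. For $2\le r\le2^j$, with $a$ and $b$
as in (\ref{eq:p}), let $H_{j,r}$ be the family that Lemma
\ref{lem:compose} forms from $F=H_{j-1,a}$, $G=H_{j-1,b}$ and $W_j$.
Index its $2^{s_j}$ members by $\F^{s_j}$ in any order.

To verify (\ref{eq:ind}), put $\theta=4^{j-1}/q\le1$. By induction,
each product $P_F(A)P_G(S\setminus A)$ in the lemma differs from
$p_ap_b$ by at most $(2\theta+\theta^2)p_ap_b\le3\theta p_ap_b$. By
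Lemma \ref{lem:p}, $2^r\lambda_j\le8^{-r}/q\le\theta p_r$. Hence Lemma
\ref{lem:compose} and (\ref{eq:p}) give
$$
|P_{H_{j,r}}(S)-p_r|\le3\theta p_r+2^r\lambda_j\le4\theta p_r,
$$
which is (\ref{eq:ind}).

It remains to bound the size and the time. We have $m_1=q$, and
$m_{j+1}=m_j+\log|W_j|\le2m_j$, so $m_j\le kq$ for $j\le l$. Since
$\sum_{j=1}^l2^j<4k$,
$$
|H_{l,k}|=\prod_{j=1}^l|W_j|\le\prod_{j=1}^l kq\,\lambda_j^{-c}
\le(kq^{c+1})^l\,16^{4ck}=2^{O(k)}q^{O(\log k)}.
$$
Each $W_j$ is listed in time $2^{O(k)}q^{O(1)}$. There are fewer than
$4k$ families $H_{j,r}$, none larger than $H_{l,k}$, and each entry of
their tables takes at most one lookup in the preceding level.
\qed
\end{proof}

A large domain is reduced to a small one by a linear map with
small-bias entries.

\begin{theorem}\label{thm:reduce}
Let $2\le k\le n$ and $q=2^d\ge2$. In time $q^{O(1)}n\log n$ one can
construct a family $R$ of $q^{O(1)}\log n$ functions from $[n]$ to
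$[q]$ such that $P_R(S)\ge1-k^2/q$ for every $S\in\binom{[n]}{k}$.
\end{theorem}

\begin{proof}
Put $t=\lceil\log n\rceil$. Identify $[n]$ with a subset of $\F^t$, and
$[q]$ with $\F^d$. Let $R$ be the $(1/q)$-biased multiset in $\F^{dt}$
given by Proposition \ref{prop:bias}, and view its at most $dtq^c$
members as $d\times t$ matrices $M$. For nonzero $\alpha\in\F^d$ and
$v\in\F^t$, the map $M\mapsto\alpha\cdot Mv$ is a nonzero linear form.
Thus for $v\ne0$,
$$
\Pr_{M\in R}[Mv=0]
=\frac1q\sum_{\alpha\in\F^d}E_{M\in R}\bigl[(-1)^{\alpha\cdot Mv}\bigr]
\le\frac2q .
$$
A union bound over the differences of the $\binom{k}{2}$ pairs in $S$
gives the bound on $P_R(S)$. The matrices are listed in time
$(tq)^{O(1)}\le q^{O(1)}n$. By linearity, each of them can be tabulated
on all $2^t<2n$ vectors with one addition in $\F^d$ per vector.
\qed
\end{proof}

The main theorem follows by composing the two families.

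\begin{theorem}\label{thm:main}
Let $2\le k\le n$ and $1<\delta\le2$. In time
$2^{O(k)}(\delta-1)^{-O(\log k)}n\log n$ one can construct a
$\delta$-balanced $(n,k)$-family of perfect hash functions with
$2^{O(k)}(\delta-1)^{-O(\log k)}\log n$ members. For fixed $\delta$
these bounds are $2^{O(k)}n\log n$ and $2^{O(k)}\log n$.
\end{theorem}

\begin{proof}
Put $\epsilon=\delta-1$, and let $q$ be the least power of $2$ that is
at least $16k^2/\epsilon$. Take $H$ from Theorem \ref{thm:small} and
$R$ from Theorem \ref{thm:reduce}, and let $D$ consist of the functions
$h\circ\rho$ with $h\in H$ and $\rho\in R$.

Fix $S\in\binom{[n]}{k}$. If $\rho$ is not 1-1 on $S$, then neither is
$h\circ\rho$. If it is, then $h\circ\rho$ is 1-1 on $S$ for a fraction
$P_H(\rho(S))$ of the functions $h$, and this fraction is within
$\epsilon p_k/4$ of $p_k$. As $P_R(S)\ge1-\epsilon/4$ and
$\epsilon\le1$,
$$
\frac{p_k}{\delta}\le\Bigl(1-\frac\epsilon2\Bigr)p_k
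\le\Bigl(1-\frac\epsilon4\Bigr)^2p_k\le P_D(S)
\le\Bigl(1+\frac\epsilon4\Bigr)p_k\le\delta p_k .
$$
The size of $D$ is $|H||R|=2^{O(k)}q^{O(\log k)}\log n$, and each of
its $n|D|$ table entries takes two lookups. Both stated bounds follow,
because $q^{O(\log k)}=2^{O(\log^2k)}\epsilon^{-O(\log k)}$ and
$\log^2k=O(k)$.
\qed
\end{proof}

\section{Counting Paths and Cycles Approximately}\label{sec:counting}

The value $T=p_k|D|$ can be computed from (\ref{eq:p}), so the family
$D$ can be used directly in the counting algorithms of \cite{AG10}. We
recall their argument for completeness.

\begin{corollary}
Let $3\le k\le|V|$ and $1<\delta\le2$. In a directed or undirected
graph $(V,E)$, the number of simple paths on $k$ vertices can be
computed deterministically to within a factor $\delta$ in time
$2^{O(k)}(\delta-1)^{-O(\log k)}(|V|+|E|)\log|V|$. The same holds for
simple cycles on $k$ vertices, with an additional factor $|V|$ in the
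time.
\end{corollary}

\begin{proof}
Suppose that the graph is directed, and regard each $h\in D$ as a
coloring of $V$. For $C\subseteq[k]$, let $N_h(v,C)$ be the number of
paths ending at $v$ that use each color of $C$ once and no other color.
It is $0$ if $h(v)\notin C$, it is $1$ if $C=\{h(v)\}$, and otherwise
it is $\sum_{(u,v)\in E}N_h(u,C\setminus\{h(v)\})$. For each $h$, all
these values are found in time $2^{O(k)}(|V|+|E|)$. The sum
$\sum_{h,v}N_h(v,[k])$ counts every path on $k$ vertices between
$T/\delta$ and $\delta T$ times, so we divide it by $T$.

For cycles, repeat the computation for each prescribed first vertex
$w$, keep the terms with $(v,w)\in E$, and divide the total by $kT$. In
an undirected graph, orient every edge both ways and halve the answers.
\qed
\end{proof}

\section{Concluding Remarks}\label{sec:conclude}

\begin{itemize}
\item For $k\ge4$, the factor $(\delta-1)^{-O(\log k)}$ in Theorem
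\ref{thm:main} can be lowered to $(\delta-1)^{-O(\log\log k)}$ by
starting the induction of Theorem \ref{thm:small} at the level
$i=l-\lceil\log l\rceil$. For $r\le2^i$, let $H_{i,r}$ be the random
function of Section \ref{sec:prob}, with the at most $i$ coins of each
element read from one $(2^{-8k}/q)$-biased vector in $\F^{iq}$. Being
1-1 on a given $r$-element set depends on at most $ir<2k$ coordinates.
Its indicator thus has at most $2^{2k}$ nonzero coefficients, each of
absolute value at most $1$. By (\ref{eq:fool}) the error is at most
$2^{-6k}/q\le p_r/q$, so (\ref{eq:ind}) holds at level $i$, with
families of size $2^{O(k)}q^{O(1)}$. Only $\lceil\log l\rceil$ levels
remain, and their dimensions $m_j$ are at most $k(i+1)q$. The size and
the time in Theorem \ref{thm:small} become $2^{O(k)}q^{O(\log\log k)}$.

\item A random family of $O(e^k\sqrt{k}\,(\delta-1)^{-2}\log n)$
functions is $\delta$-balanced with positive probability \cite{AG10}.
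Our recursion pays a power of $1/(\delta-1)$ at every level. We do not
know whether an argument of the same kind can give the size
$2^{O(k)}(\delta-1)^{-O(1)}\log n$ for all $1<\delta\le2$.
\end{itemize}

\end{document}
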